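\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tP}{\widetilde{P}_N}
\newcommand{\Ps}{\mathbb{P}^{*}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\atanh}{\operatorname{atanh}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\PA}{\mathrm{PA}_N(m,\delta)}
\newcommand{\convd}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\vep}{\varepsilon}

\title{Annealed central limit theorems for the Ising model\\
on copy--swap graphs and preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
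\maketitle

\begin{abstract}
Giardin\`a, Giberti, van der Hofstad and Prioriello proved annealed central limit theorems for the total spin of the Ising model on three random graph models, and expected such theorems to hold in general. We prove a Lee--Yang theorem for the annealed measure on every random graph built by independent copy, swap and join steps. This class contains all graphs with independent edges, all configuration models and affine preferential attachment graphs. In non-zero field we deduce an optimal Berry--Esseen bound and a local limit theorem, assuming only that the expected average degree is bounded. In zero field we give a criterion for Gaussian fluctuations.

For preferential attachment graphs with $m\ge2$ edges per vertex we determine the fluctuations at every temperature and field. The annealed critical temperature equals the quenched one. The central limit theorem holds, with an explicit finite variance, down to and \emph{including} the critical temperature, and below it the absolute value of the total spin is asymptotically Gaussian. Finally, we show that the annealed central limit theorem can fail for locally tree-like graphs, even in non-zero field.
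\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

\subsubsection{Ising models on random graphs}
An Ising model on a random graph has two sources of randomness, the graph and the spins. In the quenched model the graph is frozen. Its local limit then governs the thermodynamics, and the total spin satisfies a central limit theorem (CLT) in the uniqueness regime for a general class of locally tree-like graphs \cite{GGHP15}. In the annealed model the Boltzmann weights are averaged over the graph before they are normalized. Exponentially rare graphs may then dominate, so the local limit is no longer a guide.

\subsubsection{Annealing}
Giardin\`a, Giberti, van der Hofstad and Prioriello \cite{GGHP16} proved annealed CLTs in the uniqueness regime for the generalized random graph with finite-variance weights, and for the configuration models with all degrees equal to $2$ or all degrees in $\{1,2\}$. They stated the belief that the annealed CLT holds in general. They also identified the obstacle: when edges are dependent, the GHS inequality is not available for the annealed measure.

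Later work has proceeded model by model. Can \cite{Can17,Can19} treated random regular graphs. The critical behavior of the generalized random graph was found in \cite{DGGHP}, and Berry--Esseen bounds for the associated inhomogeneous Curie--Weiss model in \cite{DE}. Finer asymptotics for the annealed dilute Curie--Weiss model are in \cite{ADS,Eich}. The annealed pressure and critical value of general configuration models were obtained in \cite{CGGH}. For preferential attachment graphs, van der Hofstad and Ray \cite{HR} found the quenched pressure and critical temperature. We know of no annealed results for these graphs apart from the case of trees in zero field, where the model is the broadcast process studied in \cite{DHW}.

Here we show that the Lee--Yang theorem \cite{LY} survives annealing for a large class of graphs with dependent edges, and we use it in place of the GHS inequality.

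\subsection{Random graph models}
Let $G_N=([N],E_N)$ be a random multigraph with law $Q_N$. Loops are allowed, and edges are counted with multiplicity. We use the same symbol for a measure and for its expectation.

\subsubsection{Copy--swap graphs}
\begin{definition}[Copy--swap graph]
Start from the empty graph on $[N]$ and the list $(v_1,\dots,v_N)=(1,\dots,N)$. Execute a deterministic finite sequence of instructions, each with its own independent randomness. When the list is $(v_1,\dots,v_k)$, the possible instructions are as follows.
\begin{itemize}
\item \emph{Copy}: draw $J$ from a given distribution $\pi$ on $[k]$ and append $v_{k+1}=v_J$.
\item \emph{Swap}: for given $i\ne j$, exchange $v_i$ and $v_j$ with a given probability $p$.
\item \emph{Join}: for given $i\ne j$, add the edge $\{v_i,v_j\}$ with a given probability $p$.
\end{itemize}
The resulting multigraph is a \emph{copy--swap graph}. The number of instructions and their parameters may depend on $N$ in any way.
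\end{definition}

The class contains the following models.
\begin{itemize}
\item[(a)] Every graph with independent edges, such as the generalized random graph with arbitrary weights. Only joins are needed.
\item[(b)] The configuration model with arbitrary degrees. List the half-edges by deterministic copies, shuffle them uniformly, and join consecutive pairs. To shuffle $n$ entries, swap the first with the $j$th with probability $1/j$ for $j=2,\dots,n$, and then shuffle the last $n-1$ entries in the same way. Multi-type configuration models and random lifts are built similarly.
\item[(c)] Multigraphs with a fixed number of edges whose endpoints are drawn independently from arbitrary distributions, such as $k$-out and uniform attachment graphs.
\item[(d)] The preferential attachment graphs defined next.
\end{itemize}
It is also closed under bond percolation and under superposition of independent graphs.

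\subsubsection{The preferential attachment graph}
Fix an integer $m\ge1$ and a real $\delta>-m$, and write
\[
a=m+\delta,\qquad c=2m+\delta .
\]
The graph $\mathrm{PA}_2(m,\delta)$ has two vertices joined by $m$ edges. For $t\ge2$, vertex $t+1$ sends $m$ edges to $[t]$, one after another. Each edge chooses its \emph{head} $i\in[t]$ with probability proportional to the current degree of $i$ plus $\delta$. This quantity equals $a$ plus the number of earlier heads at $i$. Thus each new head copies a vertex of $[t]$ (weight $a$ each) or an earlier head (weight $1$ each), and $\PA$ is a copy--swap graph.

\subsection{Annealed measure and thermodynamic quantities}
For $\beta\ge0$, $B\in\R$ and $\sigma\in\{-1,1\}^N$, let $S_N=\sum_i\sigma_i$ and $\theta=\tanh\beta$. The \emph{annealed measure} is
\[
\tP(G,\sigma)=\frac{Q_N(G)}{Q_N(Z_N(\beta,B))}\exp\Big(\beta\sum_{\{i,j\}\in E(G)}\sigma_i\sigma_j+BS_N\Big),
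\]
where $Z_N(\beta,B)$ is the sum of the exponential over $\sigma$. Its spin marginal is the measure studied in \cite{GGHP16}. The annealed pressure, magnetization and susceptibility are
\[
\widetilde\psi_N=\frac1N\log Q_N(Z_N(\beta,B)),\qquad
\widetilde M_N=\frac{\tP(S_N)}N,\qquad
\widetilde\chi_N=\frac{s_N^2}{N},\quad\text{where } s_N^2=\Var_{\tP}(S_N).
\]
We drop the index $N$ for their limits, and set $\beta_c^{\rm an}=\inf\{\beta:\widetilde M(\beta,0^+)>0\}$.

Given $(G,\sigma)$, keep each edge whose endpoints have equal spins independently with probability $1-\e^{-2\beta}$. The connected components obtained are the \emph{FK clusters}.

\subsection{Results}

\subsubsection{Results for copy--swap graphs}

\begin{theorem}[Annealed Lee--Yang theorem]\label{thm-LY}
For every copy--swap graph, every $\beta\ge0$ and all complex $B_1,\dots,B_N$ with positive real parts,
\[
Q_N\Big(\sum_\sigma\exp\Big(\beta\sum_{\{i,j\}\in E_N}\sigma_i\sigma_j+\sum_iB_i\sigma_i\Big)\Big)\ne0 .
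\]
\end{theorem}

Let $\Phi$ and $\phi$ be the standard normal distribution function and density.

\begin{theorem}[Annealed CLT in non-zero field]\label{thm-field}
Let $\beta\ge0$, $B\ne0$ and $\gamma<\infty$. There is a constant $C=C(\beta,B,\gamma)$ such that the following holds for every $N$ and every copy--swap graph with $Q_N(|E_N|)\le\gamma N$. We have $C^{-1}\le\widetilde\chi_N\le C$ and, with $\bar S_N=S_N-\tP(S_N)$,
\begin{align}
\tP(|\bar S_N|\ge\vep N)&\le2\e^{-\vep^2N/C}\qquad(\vep>0),\label{eq-conc}\\
\sup_{x\in\R}\big|\tP(\bar S_N\le xs_N)-\Phi(x)\big|&\le \frac C{\sqrt N},\label{eq-BE}\\
\sup_{k\in N+2\mathbb Z}\Big|\frac{s_N}2\,\tP(S_N=k)-\phi\Big(\frac{k-\tP(S_N)}{s_N}\Big)\Big|&\le \frac C{\sqrt N}.\label{eq-LLT}
\end{align}
\end{theorem}

No convergence of the graphs and no further moment of the degrees is assumed. The rate in \eqref{eq-BE} is optimal, because by \eqref{eq-LLT} the law of $S_N$ has atoms of order $N^{-1/2}$.

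\begin{theorem}[Annealed CLT in zero field]\label{thm-zero}
Let $\beta\ge0$ and $B=0$, and let $(G_N)$ be any sequence of copy--swap graphs. Then $S_N/s_N\convd\mathcal N(0,1)$ under $\tP$ if and only if $\tP(S_N^4)/s_N^4\to3$. This is the case whenever the largest FK cluster has size $o(s_N)$ in $\tP$-probability, and in particular whenever it has size $o(\sqrt N)$.
\end{theorem}

Theorems \ref{thm-field} and \ref{thm-zero} imply the asymptotic normality in all three CLTs of \cite{GGHP16}; see the end of Section \ref{sec-zero}.

\subsubsection{Results for $\PA$}
For $m\ge2$, put
\[
\theta_c=\frac{\max(\delta,0)}{2\big(ma+\sqrt{m(m-1)a(a+1)}\big)} .
\]

\begin{theorem}[Thermodynamic limits and CLT for the annealed $\PA$]\label{thm-PA}
Let $m\ge1$, $\delta>-m$ and $\beta\ge0$.
\begin{itemize}
\item[(i)] The pressure $\widetilde\psi(\beta,B)$ exists for all $B\in\R$ and is given by \eqref{eq-pressure} below.
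\item[(ii)] It is analytic in $B\ne0$. There $\widetilde M=\partial_B\widetilde\psi$ and $\widetilde\chi=\partial_B^2\widetilde\psi>0$ exist, and
\[
(S_N-\tP(S_N))/\sqrt N\convd\mathcal N(0,\widetilde\chi).
\]
\item[(iii)] For $m\ge2$ we have $\beta_c^{\rm an}=\atanh\theta_c$.
\end{itemize}
\end{theorem}

The value in (iii) is the quenched critical value of \cite[Theorem 1.6]{HR}. To state the zero-field result, set
\begin{equation}\label{eq-const}
A=m(m-1)\theta^2,\qquad \Gamma=\delta-2ma\theta,\qquad D=\Gamma^2-4a(a+1)A .
\end{equation}
For $\theta>0$, the condition $\theta\le\theta_c$ is equivalent to $\Gamma\ge2\sqrt{a(a+1)A}$. In that case let
\begin{equation}\label{eq-chi}
\rho=\frac{2a(a+1)}{\Gamma+\sqrt D},\qquad y=\frac{2(a+m\theta\rho)}{c+\sqrt D},\qquad \chi=1+2m\theta y+Ay^2 .
\end{equation}

\begin{theorem}[Annealed CLTs for $\PA$ in zero field]\label{thm-PA0}
Let $m\ge2$, $\delta>-m$, $\beta>0$ and $B=0$.
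\begin{itemize}
\item[(i)] If $\theta\le\theta_c$, then $\widetilde M(\beta,0^+)=0$, $\widetilde\chi_N\to\chi$ and
\[
S_N/\sqrt N\convd\mathcal N(0,\chi).
\]
\item[(ii)] If $\theta>\theta_c$, then $M^*=\widetilde M(\beta,0^+)$ and $\chi^*=\widetilde\chi(\beta,0^+)$ exist and lie in $(0,\infty)$. Moreover $|S_N|/N\to M^*$ in probability, and
\[
\big(|S_N|-\tP(|S_N|)\big)/\sqrt N\convd\mathcal N(0,\chi^*).
\]
\end{itemize}
\end{theorem}

\subsubsection{Results for edges arriving in pairs}
In a copy--swap graph each coin toss switches on a single edge. The CLT can fail if edges are switched on two at a time.

\begin{theorem}[Failure of the annealed CLT]\label{thm-counter}
Let $G_N$ have $2M$ edges, where $M$ is Poisson with mean $5N/27$ and all endpoints are independent and uniform on $[N]$. Let $\tanh\beta=2/3$ and $B=\frac12\log3-\frac{14}{27}>0$. Under $\tP$, the variable $(S_N-N/2)/N^{3/4}$ converges in distribution to the law with density proportional to $\exp(-(2x/3)^4)$.
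\end{theorem}

\subsection{Discussion}

\subsubsection{Properties of annealing}
\begin{itemize}
\item[(i)] The graph in Theorem \ref{thm-counter} has the same local limit as the Erd\H os--R\'enyi graph with mean degree $20/27$, to which Theorem \ref{thm-field} applies. So the annealed CLT is false for general locally tree-like graphs, and its validity is not determined by the local limit.
\item[(ii)] Theorem \ref{thm-PA0}(i) includes the critical point. This contrasts with generalized random graphs and random regular graphs, where the critical fluctuations are non-Gaussian and larger than $\sqrt N$ \cite{DGGHP,Can17}.
\item[(iii)] Annealing lowers $\beta_c$ for the generalized random graph \cite{GGHP16} and for configuration models with non-constant i.i.d.\ degrees, but not for prescribed degrees \cite{CGGH}. In $\PA$ the degrees are random and annealing can rearrange them, yet $\beta_c$ does not move.
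\item[(iv)] For general copy--swap graphs in zero field we obtain only a criterion. It cannot be replaced by the condition $\beta<\beta_c^{\rm an}$. Indeed, a star with $\lfloor N^{3/4}\rfloor$ leaves together with isolated vertices has $\beta_c^{\rm an}=\infty$, while $S_N/N^{3/4}$ tends to $\pm\theta$. We do not treat graphs conditioned to be simple.
\end{itemize}

\subsubsection{CLT proof strategy}
We attach a spin to each entry of the list and check that every instruction preserves the Lee--Yang property. The tools are Asano contraction \cite{Asano,Ruelle} and the partial symmetrization theorem of Borcea, Br\"and\'en and Liggett \cite{BBL,BB}, for which we include short proofs. Zeros of the averaged partition function of random regular graphs were recently studied by asymptotic methods in \cite{Wies}. The passage from zero-free regions to normal fluctuations is classical \cite{IS,LPRS}, as is the conditioning used for the local limit theorem \cite{DT}. In zero field we rely on Newman's product formula and Gaussian inequality \cite{Newman}.

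For $\PA$ we add a field $\lambda$ coupled to the degree-weighted total spin. For $\lambda>0$, the Lee--Yang property turns the growth recursion into an ordinary differential equation for the pressure. For $\theta\le\theta_c$ we dominate the recursion by Gaussians, one Taylor coefficient at a time. For $\theta>\theta_c$ the last $\vep N$ vertices act on the earlier ones like a field $\lambda$ of order $\vep$, which reduces the problem to the zero-free region.

\subsubsection{Paper organization}
Section \ref{sec-CS} treats copy--swap graphs, Section \ref{sec-PA} preferential attachment, and Section \ref{sec-counter} the counterexample.

\section{Proofs for copy--swap graphs}\label{sec-CS}

\subsection{Annealed Lee--Yang theorem: Proof of Theorem \ref{thm-LY}}
Let $I$ be a finite set. We call a function $w:\{-1,1\}^I\to\R$ a \emph{Lee--Yang weight} if
\[
\mathcal P_w(z)=\sum_\tau w(\tau)\prod_{i:\,\tau_i=-1}z_i\ne0\qquad\text{whenever all }|z_i|<1 .
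\]
Taking $z_i=\e^{-2h_i}$ shows that then $\sum_\tau w(\tau)\e^{\sum_i h_i\tau_i}\ne0$ whenever all $\Re h_i>0$. Adding a spin on which $w$ does not depend multiplies $\mathcal P_w$ by $1+z_i$ and preserves the property.

\begin{lemma}[Closure properties]\label{lem-closure}
\leavevmode
\begin{itemize}
\item[(a)] If all $b_j\ge0$, then $1+\tau_i\sum_{j\ne i}b_j\tau_j$ is a Lee--Yang weight.
\item[(b)] Products of Lee--Yang weights are Lee--Yang weights.
\item[(c)] If $w$ is a Lee--Yang weight and $p\in[0,1]$, then so is $(1-p)w(\tau)+pw(\tau^{ij})$, where $\tau^{ij}$ is $\tau$ with the coordinates $i,j$ exchanged.
\item[(d)] Summing a non-negative Lee--Yang weight over one spin gives a Lee--Yang weight.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The polynomial is $\prod_l(1+z_l)\cdot(1+t_i\sum_jb_jt_j)$, where $t_l=(1-z_l)/(1+z_l)$ has positive real part. A product of two numbers with positive real parts does not lie in $(-\infty,0]$.

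(b) Suppose that $p_0+p_1z+p_2z'+p_3zz'$ has no zeros in the open unit bidisc. Putting $z=z'$ shows that $p_0\ne0$ and $|p_3|\le|p_0|$, so $p_0+p_3z$ has no zeros in the disc. Applying this contraction to each pair $(z_i,z_i')$ turns $\mathcal P_w(z)\mathcal P_{w'}(z')$ into $\mathcal P_{ww'}(z)$.

(c) Fix all variables in the disc, and regard $\mathcal P_w$ as a function $f$ of the $i$th and $j$th. Choose an automorphism $\mu$ of the disc and $r\in[0,1)$ with $\mu(r)=z_i$ and $\mu(-r)=z_j$. Let $d$ be the linear denominator of $\mu$. Then
\[
R(\zeta)=d(r\zeta)\,d(-r\zeta)\,f\big(\mu(r\zeta),\mu(-r\zeta)\big)
\]
is a polynomial of degree at most $2$ with no zeros in $|\zeta|\le1$. So $R(\zeta)=R(0)(1+u_1\zeta)(1+u_2\zeta)$ with $|u_1|,|u_2|<1$, and
\[
\frac{f(z_i,z_j)}{f(z_j,z_i)}=\frac{R(1)}{R(-1)}=\frac{1+u_1}{1-u_1}\cdot\frac{1+u_2}{1-u_2}\notin(-\infty,0].
\]
Hence no convex combination of $f(z_i,z_j)$ and $f(z_j,z_i)$ vanishes.

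(d) Let $z_i\uparrow1$ and apply Hurwitz's theorem. The limit is positive at the origin, so it is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-LY}]
At a stage of the construction with list $(v_1,\dots,v_k)$ and edge set $E$, let
\[
w(\sigma,\tau)=\E\Big[\exp\Big(\beta\sum_{\{i,j\}\in E}\sigma_i\sigma_j\Big)\prod_{l=1}^k\mathbf 1\{\tau_l=\sigma_{v_l}\}\Big].
\]
Initially $w=\prod_i\frac12(1+\sigma_i\tau_i)$, which is a Lee--Yang weight. Since each instruction uses independent randomness, it acts on $w$ as follows:
\begin{itemize}
\item a copy multiplies $w$ by $\frac12(1+\tau_{k+1}\sum_j\pi_j\tau_j)$;
\item a swap replaces $w$ by $(1-p)w(\sigma,\tau)+pw(\sigma,\tau^{ij})$;
\item a join multiplies $w$ by $1-p+p\cosh\beta+p\,\tau_i\tau_j\sinh\beta$.
\end{itemize}
By Lemma \ref{lem-closure}(a)--(c) the final $w$ is a Lee--Yang weight. Sum over $\tau$ using (d).
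\end{proof}

\subsection{Annealed CLT in non-zero field: Proof of Theorem \ref{thm-field}}
By symmetry let $B>0$. Put $\varphi(u)=\tP(\e^{iu\bar S_N})$.

\paragraph{Bounds on the cumulants.}
By Theorem \ref{thm-LY},
\[
Q_N(Z_N(\beta,z))=C_N\,\e^{Nz}\prod_{k=1}^N(1-\zeta_k\e^{-2z}),\qquad|\zeta_k|\le1 .
\]
The second and third derivatives of its logarithm are therefore at most $CN$ in modulus on $\Re z\ge B/2$. This gives $s_N^2\le CN$, the bound \eqref{eq-conc} by Chernoff's inequality, and
\begin{equation}\label{eq-small-u}
\log\varphi(u)=-s_N^2u^2/2+O(N|u|^3),\qquad u\in\R .
\end{equation}

\paragraph{Lower bound on the variance.}
For every graph,
\[
(2\cosh B)^N\le Z_N(\beta,B)\le\e^{\beta|E_N|}(2\cosh B)^N,
\]
the first bound being Jensen's inequality for independent spins. Under $Q_N$, the number $|E_N|$ is a sum of independent Bernoulli variables. With $\gamma'=\gamma\e^{\beta+1}+1$ it follows that
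\[
\tP(|E_N|>\gamma'N)\le\e^{-\gamma'N}Q_N\big(\e^{(\beta+1)|E_N|}\big)\le\e^{-N}.
\]
A graph with at most $\gamma'N$ edges has at least $N/2$ vertices of degree at most $4\gamma'$. Among these, at least $N/(8\gamma'+2)$ are pairwise non-adjacent. Given the graph and all other spins, the spins at these vertices are independent, with fields bounded by $B+4\gamma'\beta$. A spin of mean $\mu$ has variance $1-\mu^2$, and the squared modulus of its characteristic function is $1-(1-\mu^2)\sin^2u$. Hence
\begin{equation}\label{eq-var-lower}
s_N^2\ge c_1N,\qquad|\varphi(u)|\le\e^{-N}+\e^{-c_1N\sin^2u},
\end{equation}
where $c_1>0$ can be chosen uniformly for $B$ in a bounded set.

\paragraph{Fourier inversion.}
By \eqref{eq-small-u} and \eqref{eq-var-lower}, there is $u_0\in(0,\pi/2)$ such that
\[
\big|\varphi(u)-\e^{-s_N^2u^2/2}\big|\le CN|u|^3\e^{-s_N^2u^2/4},\qquad|u|\le u_0 .
\]
Esseen's smoothing inequality gives \eqref{eq-BE}. For $k\in N+2\mathbb Z$ we have
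\[
\tP(S_N=k)=\frac1\pi\int_{-\pi/2}^{\pi/2}\varphi(u)\,\e^{-iu(k-\tP(S_N))}\,du .
\]
Replacing $\varphi$ by $\e^{-s_N^2u^2/2}$ on $|u|\le u_0$ costs $O(1/N)$. The remaining part of this integral, and the tail of the Gaussian integral, are exponentially small by \eqref{eq-var-lower}. This proves \eqref{eq-LLT}. \qed

\subsection{Annealed CLT in zero field: Proof of Theorem \ref{thm-zero}}\label{sec-zero}
For power series we write $f\preceq g$ if each Taylor coefficient of $f$ at $0$ is at most that of $g$.

\paragraph{Newman's product formula.}
Let $f$ be an even entire function of exponential type with $f(0)=1$ and only purely imaginary zeros. By Hadamard's theorem, as in \cite{Newman},
\begin{equation}\label{eq-Newman}
f(z)=\prod_k\Big(1+\frac{z^2}{\alpha_k^2}\Big)\preceq\e^{f''(0)z^2/2},\qquad 0<\alpha_1\le\alpha_2\le\cdots .
\end{equation}
This applies to $f(z)=\E[\e^{zX}]$ when $X=\sum_ib_i\tau_i$ with $b_i>0$ and the law of $\tau$ is an even Lee--Yang weight. We then write $\alpha_1(X)$ for $\alpha_1$. The odd cumulants of $X$ vanish, and
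\begin{equation}\label{eq-cumulants}
\kappa_2=2\sum_k\alpha_k^{-2},\qquad\kappa_4=-12\sum_k\alpha_k^{-4},\qquad|\kappa_{2j}|\le(2j)!\,\alpha_1^{2-2j}\kappa_2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-zero}]
Take $X=S_N$. If $\kappa_4=o(s_N^4)$, then $s_N\alpha_1\to\infty$, so all cumulants of $S_N/s_N$ of order at least $3$ tend to zero and the CLT follows. Conversely, \eqref{eq-Newman} gives $\tP(S_N^6)\le15s_N^6$, so the CLT implies convergence of the fourth moment.

Given the FK clusters $\mathcal C$, the spins are constant on clusters and are independent uniform signs on different clusters \cite{ES}. Put $R=\sum_{\mathcal C}|\mathcal C|^2$. Then $s_N^2=\tP(R)\ge N$ and
\[
0\ge\kappa_4=3\Var(R)-2\tP\Big(\sum_{\mathcal C}|\mathcal C|^4\Big),\qquad\text{so that}\qquad|\kappa_4|\le2\tP\Big(\sum_{\mathcal C}|\mathcal C|^4\Big).
\]
Now $\sum|\mathcal C|^4\le R\max|\mathcal C|^2\le R^2$, and $R^2/s_N^4$ is uniformly integrable because $\tP(R^3)\le\tP(S_N^6)$. If $\max|\mathcal C|=o(s_N)$ in probability, it follows that $\kappa_4=o(s_N^4)$.
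\end{proof}

\paragraph{The models of \cite{GGHP16}.}
In non-zero field, Theorem \ref{thm-field} applies to all three. Let $B=0$. When all degrees are at most $2$, the FK clusters have size $O(\log N)$ with high probability, since given the graph they are dominated by percolation with parameter $1-\e^{-2\beta}$ on paths and cycles.

For the generalized random graph with weights $w_i$, the annealed spins form a ferromagnet whose couplings satisfy $\tanh J_{ij}\le w_iw_j\sinh\beta/\sum_lw_l$. The hypotheses of \cite{GGHP16} give $\sum_iw_i^2=O(N)$ and $\max_iw_i=o(\sqrt N)$. The condition $\beta<\beta_c^{\rm an}$ reads $\sinh\beta\cdot\lim\sum w_i^2/\sum w_i<1$. Fisher's bound \cite{Fisher} on correlations by the sum over paths of $\prod\tanh J_e$ then gives $\sum_j\tP(\sigma_i\sigma_j)\le1+Cw_i$. Aizenman's tree bound \cite{Aiz} yields
\[
|\kappa_4|\le2\sum_i\Big(\sum_j\tP(\sigma_i\sigma_j)\Big)^4=o(N^2).
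\]

\paragraph{Monotonicity of the first zero.}
The next lemma is needed in Section \ref{sec-high}. Its proof uses the monotonicity of logarithmic derivatives of stable polynomials, as in the barrier method of \cite{MSS}. For monotonicity in the couplings of an ordinary ferromagnet, see \cite{CJN}.

\begin{lemma}\label{lem-mono}
Let the law of $\tau$ be an even Lee--Yang weight. Let $X=\sum b_j\tau_j$ and $X'=\sum b_j'\tau_j$, where $0<b_j'\le b_j$. Then $\alpha_1(X')\ge\alpha_1(X)$ and $\Var X'\le\Var X$.
\end{lemma}

\begin{proof}
Let $F(h)=\E[\e^{\sum h_j\tau_j}]$ and $u_j=\partial_jF/F$. When all $\Re h_l>0$, we have $F=p_+\e^{h_j}+p_-\e^{-h_j}$ with $p_\pm$ independent of $h_j$. The Lee--Yang property gives $|p_-|\le|p_+|\ne0$, so $\Re u_j>0$.

For real $x$, the function $f(x)=F(ix)$ is real, and $u_j(ix)$ is purely imaginary where $f(x)\ne0$. Since $\Re u_j\ge0$ on the closure of the half-planes near such a point, $\partial_lu_j(ix)\ge0$. In other words, $\partial_l\partial_j\log|f|\le0$ for all $j,l$. At $x=0$ this says that all covariances are non-negative, which gives the variance bound.

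As $\nabla f(0)=0$, the function $f$ is non-increasing in each coordinate on any box $\prod_j[0,sb_j)$ on which it is positive. Let $s$ be maximal with this positivity property. If $s<\alpha_1(X)$, then $f\ge f(sb)>0$ on the closed box, contradicting maximality. So $s\ge\alpha_1(X)$, and $f(s'b')>0$ for all $0\le s'<\alpha_1(X)$.
\end{proof}

\section{Proofs for $\PA$}\label{sec-PA}

\subsection{The growth recursion}
Let $d_i(t)$ be the degree of $i$ in $\mathrm{PA}_t(m,\delta)$, and let $T_t$ be the sum of the spins at the $m(t-2)$ heads. Put
\[
W_t=\sum_{i\le t}(d_i(t)+\delta)\sigma_i=aS_t+T_t,\qquad\ell_t=ct-2m,\qquad x_t=W_t/\ell_t\in[-1,1],
\]
and
\[
F_t(\lambda,B)=2^{-t}\sum_\sigma Q_t\Big(\prod_{\{i,j\}\in E_t}(1+\theta\sigma_i\sigma_j)\,\e^{\lambda W_t+BS_t}\Big),\qquad\Psi_t=\log F_t,\qquad g_t=\frac{\Psi_t}t .
\]
Thus $Q_N(Z_N(\beta,B))=2^N(\cosh\beta)^{m(N-1)}F_N(0,B)$. For real $\lambda$ and $B$ we write $\langle\cdot\rangle_{t,\lambda,B}$ for the probability measure whose normalization is $F_t(\lambda,B)$.

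The step from $t$ to $t+1$ adds $\xi_t=(\sigma,\tau_1,\dots,\tau_m)$, the spins of the new vertex and of its heads. It increases $W_t$ by $\Delta(\xi_t)=a\sigma+\sum_j\tau_j$, and it multiplies the weight by $k_t(x_t,\xi_t)$, where
\[
k_t(x,\xi)=2^{-m-1}\prod_{j=1}^m(1+\theta\sigma\tau_j)\Big(1+\tau_j\,\frac{\ell_tx+\tau_1+\dots+\tau_{j-1}}{\ell_t+j-1}\Big).
\]
By Lemma \ref{lem-closure}(a),(b), the joint weight of all vertex spins and head spins at $\lambda=B=0$ is an even Lee--Yang weight. With $\Pi_t(x,\lambda,B)=\sum_\xi k_t(x,\xi)\e^{\lambda\Delta(\xi)+B\sigma}$, we have
\begin{equation}\label{eq-rec}
F_{t+1}(\lambda,B)=F_t(\lambda,B)\,\big\langle\Pi_t(x_t,\lambda,B)\big\rangle_{t,\lambda,B}.
\end{equation}
As a polynomial in $x$, the kernel $k_t$ is within $O(1/t)$ of
\[
k(x,\xi)=2^{-m-1}\prod_{j=1}^m(1+\theta\sigma\tau_j)(1+\tau_jx).
\]
The corresponding limit of $\Pi_t$ is $\e^H$, where
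\begin{equation}\label{eq-H}
H(x,\lambda,B)=\log\Big[\frac12\sum_{\sigma=\pm1}\e^{(B+a\lambda)\sigma}\big((1+\theta\sigma x)\cosh\lambda+(x+\theta\sigma)\sinh\lambda\big)^m\Big].
\end{equation}
Both $\Pi_t$ and $\e^H$ are even in $(x,\lambda,B)$. Their Taylor coefficients are non-negative, since the sum over $\xi$ of any monomial in the spins is non-negative. Together with \eqref{eq-H}, this gives
\begin{equation}\label{eq-Hx}
0\le H_x\le\frac{2m}{1-\theta}\qquad\text{for }x\in[0,1],\ \lambda\ge0,\ B\ge0 .
\end{equation}

\subsection{Annealed thermodynamic limits: Proof of Theorem \ref{thm-PA}(i),(ii)}

\paragraph{Analyticity.}
The function $F_t$ has no zeros on the convex domain
\[
\Omega=\{(\lambda,B)\in\mathbb C^2:\Re\lambda>0,\ \Re(B+a\lambda)>0\}.
\]
So $g_t$ extends analytically to $\Omega$. Its real part is locally bounded above, and it is bounded at each real point, uniformly in $t$. By the Borel--Carath\'eodory inequality, $g_t$ and its derivatives are locally bounded on $\Omega$, uniformly in $t$. In particular $x_t$ has variance $O(1/t)$ under $\langle\cdot\rangle_{t,\lambda,B}$, and \eqref{eq-rec} becomes
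\begin{equation}\label{eq-discreteHJ}
(t+1)(g_{t+1}-g_t)=H(\partial_\lambda g_t/c,\lambda,B)-g_t+O(1/t),
\end{equation}
locally uniformly on the real points of $\Omega$.

\paragraph{Convergence.}
Fix $B\ge0$. For $\lambda\ge0$, the first Griffiths inequality, applied to each graph, gives $0\le\partial_\lambda g_t\le c$. The bound $W_t\le\ell_t$ and the contribution of the all-plus configuration give $|g_t-\lambda\ell_t/t|\le C$.

Consider the functions $(s,\lambda)\mapsto g_{\lfloor n\e^s\rfloor}(\lambda,B)$. By \eqref{eq-discreteHJ} and the derivative bounds, every subsequence of them has a further subsequence that converges locally uniformly on $\R\times(0,\infty)$, together with the $\lambda$-derivatives. Each limit $U$ is $C^1$ and satisfies
\begin{equation}\label{eq-HJ}
\partial_sU=H(\partial_\lambda U/c,\lambda,B)-U,\qquad0\le\partial_\lambda U\le c,\qquad\sup|U-c\lambda|<\infty .
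\end{equation}

The difference $f$ of two solutions of \eqref{eq-HJ} is bounded and satisfies $\partial_sf=b\,\partial_\lambda f-f$. Here $b$ is continuous, non-negative and bounded, by \eqref{eq-Hx}. Through any point $(s_0,\lambda_0)$, Peano's theorem gives a curve with $\lambda'(s)=-b(s,\lambda(s))$. It exists for all $s\le s_0$ and stays in $[\lambda_0,\infty)$. Along it $\e^sf$ is constant, so letting $s\to-\infty$ gives $f(s_0,\lambda_0)=0$.

Thus \eqref{eq-HJ} has exactly one solution. Its translates in $s$ are also solutions, so it does not depend on $s$. Hence $g_t(\lambda,B)\to g(\lambda,B)$, where $g(\cdot,B)$ is the unique $C^1$ solution on $(0,\infty)$ of
\begin{equation}\label{eq-ODE}
g=H(\partial_\lambda g/c,\lambda,B),\qquad0\le\partial_\lambda g\le c,\qquad\sup_\lambda|g-c\lambda|<\infty .
\end{equation}
Since the $g_t$ are uniformly Lipschitz in $\lambda$, the convergence extends to $\lambda=0$. Therefore
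\begin{equation}\label{eq-pressure}
\widetilde\psi(\beta,B)=\log2+m\log\cosh\beta+g(0,|B|).
\end{equation}

By Vitali's theorem, $g_t\to g$ locally uniformly on $\Omega$ with all derivatives. The differential equation in \eqref{eq-ODE} then holds at all real points of $\Omega$. In the same way, Theorem \ref{thm-LY} shows that $\widetilde\psi_N$ converges with all derivatives on $\Re B>0$. Part (ii) now follows from Theorem \ref{thm-field}. \qed

\subsection{Annealed CLT for $\theta\le\theta_c$: Proof of Theorem \ref{thm-PA0}(i)}\label{sec-high}
From now on $m\ge2$ and $\theta>0$, so that $A>0$. We omit the argument $B$ when it is zero.

\paragraph{The quadratic approximation.}
Expanding \eqref{eq-H} at the origin gives, up to terms of order four,
\begin{equation}\label{eq-H2}
H(x,\lambda,B)\approx\tfrac12\big(Ax^2+2Kx\lambda+L\lambda^2\big)+m\theta xB+(a+m\theta)\lambda B+\tfrac12B^2,
\end{equation}
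where $K=m+ma\theta+A$ and $L=m+a^2+2ma\theta+A$. Define
\[
q(u)=Au^2+2Ku+L-cu=A(u+1)^2-\Gamma(u+1)+a(a+1).
\]
If $q$ has a root $u\ge0$, then $\Gamma\ge2\sqrt{a(a+1)A}$, that is, $\theta\le\theta_c$. Conversely, if $\theta\le\theta_c$, the smaller root of $q$ is $r=\rho-1$, which is positive because $\sqrt D\le\Gamma<a$. Moreover
\begin{equation}\label{eq-qprime}
q'(r)=2(Ar+K)-c=-\sqrt D .
\end{equation}

Let $x(\lambda)=\partial_\lambda g(\lambda)/c$ for $\lambda>0$. It is non-decreasing, and we put $x^*=x(0^+)$. By \eqref{eq-ODE}, $g(0)=H(x^*,0)$.

\begin{lemma}\label{lem-slope}
If $x^*=0$, then $g(\lambda)\sim c\hat r\lambda^2/2$ as $\lambda\downarrow0$, where $\hat r\ge0$ is a root of $q$. In particular, $x^*>0$ when $\theta>\theta_c$.
\end{lemma}

\begin{proof}
By \eqref{eq-Newman} for $W_t$, the ratio $\Psi_t'(\lambda)/\lambda=\sum_k2/(\alpha_k^2+\lambda^2)$ is decreasing. So $x(\lambda)/\lambda$ has a limit $\hat r\in[0,\infty]$ as $\lambda\downarrow0$. We have $g(0)=0$, and convexity gives $g(\lambda)\le c\lambda x(\lambda)$. On the other hand, \eqref{eq-ODE} and \eqref{eq-H2} give
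\[
g(\lambda)\sim\tfrac12\big(Ax(\lambda)^2+2Kx(\lambda)\lambda+L\lambda^2\big).
\]
Hence $\hat r<\infty$. Integrating $g'=cx$ gives $g(\lambda)\sim c\hat r\lambda^2/2$, and comparing the two expressions gives $q(\hat r)=0$.
\end{proof}

For the rest of this subsection let $\theta\le\theta_c$, and put $V_t=\langle W_t^2\rangle_{t,0,0}$.

\paragraph{Gaussian domination of one step.}
Write $\Pi_t(x,\lambda)=\sum_jp_{t,j}(\lambda)x^j$. Then $F_{t+1}=\mathcal L_tF_t$, where
\[
\mathcal L_tf=\sum_jp_{t,j}(\lambda)\,\ell_t^{-j}f^{(j)}(\lambda).
\]
The operator $\mathcal L_t$ preserves $\preceq$, because the $p_{t,j}$ have non-negative Taylor coefficients. For $v>0$ and a standard normal variable $\mathcal Z$,
\[
\mathcal L_t\e^{v\lambda^2/2}=\e^{v\lambda^2/2}R(\lambda),\qquad R(\lambda)=\E\,\Pi_t\Big(\frac{v\lambda+\sqrt v\mathcal Z}{\ell_t},\lambda\Big).
\]
The function $R$ is even and of exponential type, with $R(0)>0$.

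We claim that its zeros are purely imaginary. Let $W=\sqrt{v/n}\sum_{i\le n}\eta_i$ with independent uniform signs $\eta_i$. By Lemma \ref{lem-closure}(a),(b), $k_t(W/\ell_t,\xi)$ is a Lee--Yang weight in $(\eta,\xi)$. So $\mathcal L_t$ applied to $\E[\e^{\lambda W}]$ has no zeros in $\Re\lambda>0$. Letting $n\to\infty$ and using Hurwitz's theorem proves the claim.

Thus \eqref{eq-Newman} applies to $R/R(0)$. Take $v=ctu$ with $u$ bounded, and write $z_t(v)=R(0)$. Since $\Pi_t-\e^H=O(1/t)$ coefficientwise in $x$, the expansion \eqref{eq-H2} gives
\begin{gather}
\mathcal L_t\e^{v\lambda^2/2}\preceq z_t(v)\,\e^{v^+\lambda^2/2},\qquad v^+=v+\frac{R''(0)}{R(0)}=v+cu+q(u)+O(1/t),\label{eq-onestep}\\
z_t(v)=p_{t,0}(0)+p_{t,2}(0)\,v/\ell_t^2+O(t^{-2}).\label{eq-z}
\end{gather}
Here $p_{t,0}(0)=1+O(1/t)$ and $p_{t,2}(0)=A/2+O(1/t)$. For the true recursion, dropping the higher even powers of $x_t$ gives
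\begin{equation}\label{eq-true}
F_{t+1}(0)/F_t(0)\ge p_{t,0}(0)+p_{t,2}(0)\,V_t/\ell_t^2 .
\end{equation}

\begin{lemma}\label{lem-upper}
We have $\limsup_tV_t/t\le cr$.
\end{lemma}

\begin{proof}
Let $u_t=r+\kappa/\log t$ and $v_t=ctu_t$. Then
\[
v_{t+1}-v_t-cu_t=-\frac{c\kappa+o(1)}{\log^2t},\qquad q(u_t)=-\frac{\sqrt D\,\kappa}{\log t}+\frac{A\kappa^2}{\log^2t}.
\]
Call $\kappa$ admissible if $\kappa>0$ in the case $D>0$, and if $-c/A<\kappa<0$ in the case $D=0$. For admissible $\kappa$, \eqref{eq-onestep} shows that for all large $t$
\begin{equation}\label{eq-super}
\mathcal L_t\e^{v_t\lambda^2/2}\preceq z_t(v_t)\,\e^{v_{t+1}\lambda^2/2}.
\end{equation}
Fix admissible $\kappa'<\kappa$, with corresponding sequences $v_t'$ and $v_t$.

We first show that $V_t\le v_t$ for infinitely many $t$. Fix a large $t_0$. Since $W_{t_0}$ is bounded and symmetric, $F_{t_0}\preceq C\e^{v'_{t_0}\lambda^2/2}$ for some $C$. Iterating \eqref{eq-super} gives
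\[
F_t(0)\le C\prod_{s=t_0}^{t-1}z_s(v_s').
\]
If $V_t>v_t$ for all large $t$, then \eqref{eq-z} and \eqref{eq-true} give $F_t(0)\ge c_1\prod_{s=t_0}^{t-1}z_s(v_s)$ with $c_1>0$. These bounds are incompatible, because
\[
\log\frac{z_s(v_s)}{z_s(v_s')}=\frac{A(\kappa-\kappa')}{2c\,s\log s}+O(s^{-2})
\]
has a divergent sum.

Now let $n=n(t)\le t$ be the last time with $V_n\le v_n$, so that $n\to\infty$ as $t\to\infty$. By \eqref{eq-Newman}, $F_n\preceq F_n(0)\e^{v_n\lambda^2/2}$. Iterating \eqref{eq-super} and comparing the coefficients of $\lambda^2$ gives
\[
F_t(0)V_t\le v_t\,F_n(0)\prod_{s=n}^{t-1}z_s(v_s).
\]
By \eqref{eq-z} and \eqref{eq-true}, the ratio $F_{s+1}(0)/F_s(0)$ is at least $z_s(v_s)(1-O(s^{-2}))$ for $n<s<t$, and at least $z_n(v_n)(1-O(1/n))$ for $s=n$. Therefore $V_t\le(1+O(1/n))v_t$.
\end{proof}

\paragraph{The higher cumulants vanish.}
Lemma \ref{lem-upper} and \eqref{eq-Newman} give $g(\lambda)-g(0)\le cr\lambda^2/2$, so $x^*=0$. As $r$ is the smaller root of $q$, Lemma \ref{lem-slope} gives $g(\lambda)\sim cr\lambda^2/2$. Let $\alpha_k$ be the zeros in \eqref{eq-Newman} for $W_t$. Since $u-\log(1+u)\ge\max(0,u/2-1)$ for $u\ge0$,
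\[
\frac{V_t}t-\frac{2(g_t(\lambda)-g_t(0))}{\lambda^2}
=\frac2{t\lambda^2}\sum_k\Big[\frac{\lambda^2}{\alpha_k^2}-\log\Big(1+\frac{\lambda^2}{\alpha_k^2}\Big)\Big]
\ge\max\Big(0,\frac1{t\alpha_1^2}-\frac2{t\lambda^2}\Big).
\]
Letting $t\to\infty$ and then $\lambda\downarrow0$, we obtain
\[
V_t/t\to cr,\qquad t\,\alpha_1(W_t)^2\to\infty .
\]
By Lemma \ref{lem-mono} and \eqref{eq-cumulants}, for each $\mu\in(0,1]$ the variable $aS_t+\mu T_t$ has variance $O(t)$, and its cumulants of order $j\ge3$ are $o(t^{j/2})$. These quantities are polynomials in $\mu$. Hence the joint cumulants of $(W_t,S_t)$ are $O(t)$ in order two and $o(t^{j/2})$ in each order $j\ge3$. It remains to identify the variance of $S_t$.

\paragraph{Computation of the variance.}
Put $y_t=\langle W_tS_t\rangle_{t,0,0}/(ct)$, which is bounded. In \eqref{eq-rec}, express the moments of $x_t$ as polynomials in its cumulants $\ell_t^{-i}\partial_\lambda^i\Psi_t(\lambda,B)$. For $i\ge2$, these functions and their derivatives of order at most two are $o(1)$ at the origin, by the previous paragraph. For $i=1$, the value and the Hessian at the origin vanish, and the gradient is $(r,y_t)+o(1)$.

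So, up to $o(1)$, the Hessian of $\Psi_{t+1}-\Psi_t$ at the origin equals that of $H(r\lambda+y_tB,\lambda,B)$. By \eqref{eq-H2}, the mixed derivative gives
\[
c(t+1)y_{t+1}-cty_t=(Ar+K)y_t+a+m\theta\rho+o(1).
\]
By \eqref{eq-qprime} and \eqref{eq-chi}, this reads
\[
c(t+1)(y_{t+1}-y_t)=-\tfrac12(c+\sqrt D)(y_t-y)+o(1),
\]
so $y_t\to y$. The second derivative in $B$ gives
\[
s_{t+1}^2-s_t^2=1+2m\theta y_t+Ay_t^2+o(1)\to\chi .
\]
Thus $\widetilde\chi_N\to\chi$, and the CLT follows from the cumulant bounds. Finally, \eqref{eq-Newman} for $S_N$ gives $\widetilde\psi(\beta,B)-\widetilde\psi(\beta,0)\le\chi B^2/2$, so $\widetilde M(\beta,0^+)=0$. \qed

\subsection{Annealed CLT for $\theta>\theta_c$: Proofs of Theorems \ref{thm-PA0}(ii) and \ref{thm-PA}(iii)}
By Lemma \ref{lem-slope}, $x^*>0$. Also $x^*<1$. Otherwise $x(\lambda)\equiv1$, and differentiating \eqref{eq-ODE} would give $H_\lambda(1,\lambda)=c$; this is false because $\sigma=-1$ has positive weight. Since
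\[
\e^{H(x,0)}=\tfrac12\big[(1+\theta x)^m+(1-\theta x)^m\big],
\]
the function $H(\cdot,0)$ is strictly increasing on $[0,1]$, and $h:=H_x(x^*,0)/c>0$.

\paragraph{Continuation of the pressure.}
By the implicit function theorem, near $(g,\partial_\lambda g,\lambda,B)=(g(0),cx^*,0,0)$ the equation in \eqref{eq-ODE} takes the form $\partial_\lambda g=\Theta(g,\lambda,B)$ with $\Theta$ analytic. Fix a small $\lambda_1>0$, and solve this equation from $\lambda_1$ with initial value $g(\lambda_1,B)$, which is analytic in $B$ near $0$. For $B=0$ the solution is $g(\cdot,0)$ on $[0,\lambda_1]$. By analytic dependence on parameters, we obtain a function $\hat g$ that is analytic in a neighborhood of $[0,\lambda_1]\times\{0\}$. It agrees with $g$ near $(\lambda_1,0)$, and hence for all $\lambda\in[0,\lambda_1]$ and small $B\ge0$.

Therefore $M^*=\partial_B\hat g(0,0)$ and $\chi^*=\partial_B^2\hat g(0,0)$ exist and are finite, and $\chi^*>0$ by \eqref{eq-var-lower}. Moreover, as $\lambda\downarrow0$,
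\begin{equation}\label{eq-smooth}
x(\lambda)=x^*+O(\lambda),\quad\partial_\lambda^2g(\lambda,0)=O(1),\quad\partial_Bg(\lambda,0)=M^*+O(\lambda),\quad\partial_B^2g(\lambda,0)=\chi^*+O(\lambda).
\end{equation}

The function $M(\lambda)=\partial_B\hat g(\lambda,0)$ is non-negative for $\lambda\ge0$, by the first Griffiths inequality. Differentiating \eqref{eq-ODE} in $B$ gives
\[
M(0)=hM'(0)+H_B(x^*,0,0),\qquad H_B(x^*,0,0)=\tanh\big(m\atanh(\theta x^*)\big)>0 .
\]
If $M(0)=0$, then $M'(0)\ge0$, which contradicts this identity. So $M^*>0$. Together with Section \ref{sec-high}, this proves Theorem \ref{thm-PA}(iii).

\paragraph{Concentration on two phases.}
For every $\eta'\in(0,x^*)$ there is $c_1>0$ such that, for large $N$,
\begin{equation}\label{eq-two}
\tP\big(\big||x_N|-x^*\big|>\eta'\big)\le\e^{-c_1N}.
\end{equation}
The bound for $|x_N|>x^*+\eta'$ is Chernoff's inequality with a small $\lambda>0$.

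For the other direction, note that $|x_{t+1}-x_t|=O(1/t)$. So $|x_N|<x^*-\eta'$ forces $|x_t|\le x^*-\eta'/2$ for $n\le t\le N$, where $n=N-\lfloor\vep N\rfloor$ and $\vep$ is small. The contribution of this event to $F_N(0)$ is at most
\[
F_n(0)\prod_{t=n}^{N-1}\Pi_t(x^*-\eta'/2,0)=\exp\big(ng(0)+(N-n)H(x^*-\eta'/2,0)+o(N)\big).
\]
This is exponentially smaller than $F_N(0)$, since $H(x^*-\eta'/2,0)<H(x^*,0)=g(0)$.

\paragraph{A reference measure.}
Let $\vep>0$ be small and $n=N-\lfloor\vep N\rfloor$. Below, $N$ is large depending on $\vep$, and constants do not depend on $\vep$ unless we say so. Given $\lambda_n\in[h\vep/2,2h\vep]$, put $w_n=\langle W_n\rangle_{n,\lambda_n,0}$. For $n\le t<N$ define
\[
\bar x_t=w_t/\ell_t,\qquad w_{t+1}=w_t+H_\lambda(\bar x_t,\lambda_t),\qquad\lambda_{t+1}=\lambda_t-H_x(\bar x_t,\lambda_t)/\ell_t .
\]
By \eqref{eq-smooth}, $\bar x_t=x^*+O(\vep)$ and $\lambda_t=O(\vep)$ throughout. So $\lambda_N=\lambda_n-h\vep+O(\vep^2)$, and by the intermediate value theorem we can choose $\lambda_n$ with $\lambda_N=0$.

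Under $\tP$, the law of $(W_n,S_n,\xi_n,\dots,\xi_{N-1})$ is proportional to the law of $(W_n,S_n)$ under $\langle\cdot\rangle_{n,0,0}$ times $\prod_{t=n}^{N-1}k_t(x_t,\xi_t)$. Let $\Ps$ be the measure under which $(W_n,S_n)$ has its law under $\langle\cdot\rangle_{n,\lambda_n,0}$, and the $\xi_t$ are independent of it and of each other, with
\[
\Ps(\xi_t=\xi)=k(\bar x_t,\xi)\,\e^{\lambda_t\Delta(\xi)-H(\bar x_t,\lambda_t)} .
\]
Under $\Ps$, the process $Y_t=W_t-w_t$ is centered and has bounded independent increments. The variables
\[
\zeta_t=\partial_x\log k(\bar x_t,\xi_t)-H_x(\bar x_t,\lambda_t)
\]
are bounded and centered.

\paragraph{The density.}
Let $\mathcal E=\{|Y_n|\le\eta N\}$, where $\eta>0$ is small and is fixed below, before $\vep$. On $\mathcal E$ all $x_t$ lie in a fixed compact subinterval of $(0,1)$, on which $\log k$ is smooth and $\log k_t=\log k+O(1/t)$. Summation by parts and $\lambda_N=0$ give
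\[
\lambda_nW_n+\sum_{t=n}^{N-1}\lambda_t\Delta(\xi_t)=\sum_{t=n}^{N-1}(\lambda_t-\lambda_{t+1})W_{t+1}=\sum_{t=n}^{N-1}H_x(\bar x_t,\lambda_t)\,x_t+O(\vep).
\]
A Taylor expansion of $\log k(\cdot,\xi_t)$ at $\bar x_t$ now shows that, on $\mathcal E$, the density $d\tP/d\Ps$ is proportional to $\e^\Lambda$, where
\[
\Lambda=\mathcal M+O(\Sigma)+O(\vep),\qquad\mathcal M=\sum_{t=n}^{N-1}\zeta_t(x_t-\bar x_t),\qquad\Sigma=\sum_{t=n}^{N-1}(x_t-\bar x_t)^2 .
\]
The constants here do not depend on $\eta$.

By \eqref{eq-smooth}, we have $\Psi_n''(\lambda)\le C_1N$ for $\lambda\in[h\vep/4,3h\vep]$. Hence $\Ps(\mathcal E)\to1$ and $\Ps(\Sigma)=O(\vep)$. As $\mathcal M$ is a sum of martingale differences, also $\Ps(\mathcal M^2)=O(\vep)$. Thus $\Lambda\to0$ in $\Ps$-probability when $N\to\infty$ and then $\vep\downarrow0$.

We claim that, for suitable $\eta$ and all small $\vep$,
\begin{equation}\label{eq-UI}
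\Ps(\e^{2\Lambda};\mathcal E)\le C .
\end{equation}
By Hoeffding's lemma, $\Ps(\e^{4\mathcal M-C'\Sigma})\le1$ for some $C'$. By the Cauchy--Schwarz inequality and independence, it then suffices to bound
\[
\Ps\big(\e^{C_2\vep Y_n^2/N};\mathcal E\big)\cdot\Ps\big(\e^{C_2\vep\max_t(Y_t-Y_n)^2/N}\big)
\]
for a constant $C_2$ that does not depend on $\eta$. The second factor is bounded for small $\vep$, by Hoeffding's maximal inequality. For the first, Chernoff's inequality with parameter $\min(u/(C_1N),h\vep/4)$ gives
\[
\Ps(|Y_n|>u)\le2\exp\Big(-\min\Big(\frac{u^2}{2C_1N},\frac{h\vep u}8\Big)\Big).
\]
Fix $\eta\le h/(16C_2)$, and let $\vep\le1/(4C_1C_2)$. For $u\le\eta N$ the right side is then at most $2\e^{-2C_2\vep u^2/N}$, so the first factor is at most $3$. This proves \eqref{eq-UI}.

It follows that $\Ps(|\e^\Lambda\mathbf 1_{\mathcal E}-1|)\to0$ in the double limit. So the total variation distance between $\tP(\,\cdot\mid\mathcal E)$ and $\Ps$ tends to zero in that limit.

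\paragraph{Completion of the proof.}
For small $\vep$, the event $\mathcal E$ and its image under the global spin flip are disjoint. By \eqref{eq-two}, their union has probability $1-O(\e^{-c_1N})$. So we may compute the law of $|S_N|$ under $\tP(\,\cdot\mid\mathcal E)$.

Under $\Ps$, the increment $S_N-S_n$ is a sum of at most $\vep N$ independent signs. For fixed $\vep$, all cumulants of $S_n$ are $O(N)$, because $(\lambda_n,0)$ stays in a compact subset of $\Omega$. By \eqref{eq-smooth}, $S_n$ is therefore asymptotically normal, with mean $(M^*+O(\vep))N$ and variance $(\chi^*+O(\vep))N$. Letting $\vep\downarrow0$ slowly with $N$, we find numbers $b_N$ such that
\[
b_N/N\to M^*,\qquad(|S_N|-b_N)/\sqrt N\convd\mathcal N(0,\chi^*)\quad\text{under }\tP .
\]

Finally, fix one small $\vep$. The fourth central moment of $S_N$ under $\Ps$ is $O(N^2)$. So \eqref{eq-UI} and the Cauchy--Schwarz inequality give $\Var_{\tP}(|S_N|)=O(N)$. The tight sequence $(|S_N|-b_N)/\sqrt N$ thus has bounded variance and is uniformly integrable. Hence $\tP(|S_N|)=b_N+o(\sqrt N)$, which completes the proof. \qed

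\section{Proofs for edges arriving in pairs}\label{sec-counter}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Let $x=S_N/N$. One edge contributes the average weight $\cosh\beta+x^2\sinh\beta$. Since $\cosh\beta\sinh\beta=6/5$ and $\sinh^2\beta=4/5$,
\[
\E\big[(\cosh\beta+x^2\sinh\beta)^{2M}\big]=C_N\exp\Big(N\Big(\frac49x^2+\frac4{27}x^4\Big)\Big).
\]
By Stirling's formula, $\tP(S_N=Nx)$ is proportional to $(1+o(1))(1-x^2)^{-1/2}\e^{Nf(x)}$, uniformly on compact subsets of $(-1,1)$. On the whole range the same holds for $\e^{Nf(x)}$ up to factors polynomial in $N$. Here
\[
f(x)=\frac49x^2+\frac4{27}x^4+Bx-\frac{1+x}2\log(1+x)-\frac{1-x}2\log(1-x).
\]
We compute
\[
f'(x)=\frac89x+\frac{16}{27}x^3+B-\atanh x,\qquad f''(x)=-\frac{(1-4x^2)^2}{9(1-x^2)} .
\]
So $f$ is strictly concave, and $f'(1/2)=0$ by the choice of $B$. Moreover
\[
f(1/2+u)-f(1/2)=-(2u/3)^4+O(|u|^5).
\]
The region outside a small neighborhood of $1/2$ therefore has exponentially small probability. Inside it, rescaling $u$ by $N^{-1/4}$ and using dominated convergence gives the stated limit.
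\end{proof}

\end{document}
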